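# THE FINAL SIZE OF MULTITYPE RANDOMIZED REED–FROST EPIDEMICS FROM WALD'S IDENTITY

Claude

*Autonomous unpublished manuscript*

We give a short proof of Neal's Gaussian limit theorem for the final size of a multitype randomized Reed–Frost epidemic, including the version conditional upon a major outbreak. The proof evaluates one exact identity at three scales. It needs no embedding, no branching process and no earlier central limit theorem. It also shows that a Lindeberg condition, left tacit in the original, is both necessary and sufficient.

**1. Introduction.** In a randomized Reed–Frost epidemic, each infective draws a random infectivity and then contacts the susceptibles independently with that probability. Gaussian limits for the final size were obtained in [9] and [15] for one type of individual, and in [2] and [14] for particular multitype models. Neal ([10], Theorem 5.5) treated the multitype model in which an infective's contact probabilities with the different types may be arbitrarily dependent. Our purpose is to give a simpler proof of that theorem.

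The standard approach, due to Scalia-Tomba [13], writes the final size as a crossing point of an auxiliary process; see [2] and [4]. One proves a Gaussian limit for that process and transfers it to the random crossing point, by a functional limit theorem or, in [10], by covariance estimates. If there are few initial infectives, branching process couplings separate minor from major outbreaks. Recent proofs for the related giant component problem, in which infectivities are not random, use Donsker's theorem [5] or martingale central limit theorems [3, 8].

We use instead Wald's identity for epidemics [1, 11], whose short proof is included. It states that an explicit function $L(\mathbf n)$ of the final size has mean 1 for every admissible integer vector $\mathbf n$. In a population of size $N$, bounded $\mathbf n$ gives the law of large numbers, $\mathbf n$ of order $N$ controls minor outbreaks, and $\mathbf n$ of order $\sqrt N$ gives the Gaussian moment generating function.

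The closest earlier work is that of Ráth [12], from whom we take the idea of reading such an identity as a generating function on the scales $N$ and $\sqrt N$. He treated the Erdős–Rényi graph, dividing the range of the component size into five intervals. He also recorded an identity for the stochastic block model, and it is remarked in [5] that deriving a central limit theorem from it seems difficult. For the related method of high factorial moments, see [6] and [7]. Two observations keep the multitype argument short. A variance computation localizes the final size (Lemma 3.1), and the pointwise inequality $L(\mathbf n)^2\le 1+CL(2\mathbf n)$ replaces the tail estimates (Lemma 5.1). Random infectivity then costs one Taylor expansion.

One point about the statement should be made at the outset. Lemma 5.1 of [10], whose proof is omitted there, is a central limit theorem for a triangular array. It requires a Lindeberg condition that is not listed among the hypotheses, and without which the theorem is false (Section 7.2). We prove that, under the listed hypotheses, the conclusion holds *if and only if* this condition does. Thus every case in which the theorem is true is covered.

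Section 2 contains the model and the identity. Sections 3, 4 and 5 treat the three scales, ending with the main result, Theorem 5.3. Section 6 deduces the version with randomly allocated types ([10], Theorem 6.2), and Section 7 examines the Lindeberg condition in examples.

**2. The epidemic process and Wald's identity.** Vectors are rows, $|\mathbf u|=\sum_k|u_k|$, and logarithms and inequalities of vectors are taken componentwise.

There are $m$ types, with $a_i$ initial infectives and $N_i$ initial susceptibles of type $i$, where $\mathbf a\ne\mathbf 0$. Put $N=|\mathbf N|$. Every individual of type $i$ draws a copy of a random vector $\mathbf V_i\in[0,1]^m$. Given this vector, it contacts each other initial susceptible of type $k$ independently with probability $V_{i,k}$. Different individuals act independently. The set $\mathcal I$ of individuals ever infected consists of the initial infectives and all those reached from them by a chain of contacts.

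The final size $\mathbf T$ counts, by type, the initial susceptibles in $\mathcal I$. Write
$$K_i=a_i+T_i,\qquad S_i=N_i-T_i,\qquad s_i=S_i/N_i .$$

We consider a sequence of epidemics with $N\to\infty$, and usually suppress its index $\nu$. Let $\mu^\nu_{ik}=\mathbb E[V_{i,k}]$. The hypotheses of [10] are that, with finite limits,
$$\pi_i^\nu:=\frac{N_i}{N}\to\pi_i>0,\quad \zeta_i^\nu:=\frac{a_i}{N\pi_i}\to\zeta_i,\quad N\mu^\nu_{ik}\to\mu_{ik},\quad N^2\operatorname{cov}(\mathbf V_i)\to\Lambda_i, \tag{2.1}$$
and that
$$\text{the first three limits in (2.1) hold with error } o(N^{-1/2}). \tag{2.2}$$
We assume (2.1) throughout, but do not need (2.2) before Theorem 5.3. As in [10], the matrix $M=(\mu_{ik})$ is irreducible, and $\boldsymbol\tau\in[0,1]^m$ is a nonzero solution of
$$1-\tau_k=\exp\Big(-\sum_i(\tau_i+\zeta_i)\pi_i\mu_{ik}\Big)\qquad(1\le k\le m). \tag{2.3}$$
Put $\boldsymbol\sigma=\mathbf 1-\boldsymbol\tau$, $\Sigma=\operatorname{diag}(\boldsymbol\sigma)$, $\Pi=\operatorname{diag}(\boldsymbol\pi)$ and $\bar{\mathbf T}=\mathbf T(N\Pi)^{-1}$.

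Terms written $O(\cdot)$ and $o(\cdot)$ have nonrandom bounds, while $o_p(1)$ tends to zero in probability. By (2.1), $K_i=O(N)$ and $\mathbb E[V_{i,k}^2]=O(N^{-2})$.

For an integer vector $\mathbf 0\le\mathbf n\le\mathbf N$, let
$$q_i(\mathbf n)=\mathbb E\Big[\prod_k(1-V_{i,k})^{n_k}\Big].$$
This is the probability that an individual of type $i$ contacts nobody in a given set of other susceptibles with type counts $\mathbf n$. We take $\nu$ so large that $\mathbb E|\mathbf V_i|<1$, which ensures $q_i(\mathbf n)>0$. Define
$$L(\mathbf n)=\prod_k\frac{\binom{S_k}{n_k}}{\binom{N_k}{n_k}}\ \prod_i q_i(\mathbf n)^{-K_i},$$
and note that
$$\frac{\binom{S_k}{n_k}}{\binom{N_k}{n_k}}=\prod_{j=0}^{n_k-1}\frac{S_k-j}{N_k-j}=\prod_{j=0}^{T_k-1}\Big(1-\frac{n_k}{N_k-j}\Big). \tag{2.4}$$

The following identity is known [1, 11]. We prove it by a change of measure, in the spirit of [12].

LEMMA 2.1. *For $\mathbf 0\le\mathbf n\le\mathbf N$, we have $\mathbb E[L(\mathbf n)]=1$.*

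PROOF. Fix a set $B$ of initial susceptibles with type counts $\mathbf n$. For an individual $u$ of type $i$, write $q_u=q_i(\mathbf n)$. Let $H$ be the event that nobody outside $B$ contacts $B$, so that $\mathbb P(H)=\prod_{u\notin B}q_u$.

Let $A$ be disjoint from $B$. The event $\{\mathcal I=A\}$ depends only on the contacts made by members of $A$, and implies that none of them contacts $B$. Hence
$$\mathbb P(\mathcal I=A,\,H)=\mathbb P(\mathcal I=A)\prod_{u\notin A\cup B}q_u=\mathbb P(H)\,\mathbb P(\mathcal I=A)\prod_{u\in A}q_u^{-1}.$$
Since $H$ implies $\mathcal I\cap B=\varnothing$, summing over $A$ gives
$$1=\mathbb E\Big[1_{\{\mathcal I\cap B=\varnothing\}}\prod_i q_i(\mathbf n)^{-K_i}\Big].$$
Now average over the choices of $B$. $\square$

**3. Weak law of large numbers.** We shall study
$$Y_k=\sqrt N\Big(\log s_k+\sum_iK_i\mu^\nu_{ik}\Big)\qquad(1\le k\le m),$$
the scaled error with which the final size satisfies (2.3). We set $Y_k=-\infty$ if $s_k=0$.

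LEMMA 3.1. *The vector $\mathbf Y$ is bounded in probability. In particular, it is finite with probability tending to 1.*

PROOF. Let $\mathbf e_k$ be the $k$th unit vector. Then
$$L(\mathbf e_k)=s_k\prod_i(1-\mu^\nu_{ik})^{-K_i}=\exp\{Y_k/\sqrt N+O(1/N)\},$$
and the product over $i$ is bounded. Also
$$q_i(2\mathbf e_k)=q_i(\mathbf e_k)^2\{1+O(N^{-2})\},\qquad \frac{S_k(S_k-1)}{N_k(N_k-1)}=s_k^2+O(1/N).$$
Thus $L(2\mathbf e_k)=L(\mathbf e_k)^2+O(1/N)$. By Lemma 2.1, $L(\mathbf e_k)$ has mean 1 and variance $O(1/N)$. Chebyshev's inequality completes the proof. $\square$

For $\mathbf u\in(0,1]^m$, let
$$\mathbf x(\mathbf u)=(\mathbf 1-\mathbf u+\boldsymbol\zeta)\Pi,\qquad \mathbf F(\mathbf u)=\log\mathbf u+\mathbf x(\mathbf u)M .$$
Since $K_i/N=\pi_i^\nu(1-s_i)+\pi_i\zeta_i^\nu$, we have
$$\mathbf K/N=\mathbf x(\mathbf s)+o(1),\qquad \mathbf Y/\sqrt N=\mathbf F(\mathbf s)+o(1). \tag{3.1}$$
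Equation (2.3) says that $\mathbf F(\boldsymbol\sigma)=\mathbf 0$. Therefore
$$\mathbf F(\mathbf u)=(\mathbf u-\boldsymbol\sigma)J(\mathbf u),\qquad J(\mathbf u)=\operatorname{diag}(d_1,\dots,d_m)-\Pi M, \tag{3.2}$$
where $d_k=(\log u_k-\log\sigma_k)/(u_k-\sigma_k)$, read as $1/\sigma_k$ if $u_k=\sigma_k$. The function $J(\cdot)$ is continuous. Write $J=J(\boldsymbol\sigma)=\Sigma^{-1}-\Pi M$.

LEMMA 3.2. *We have $\boldsymbol\sigma\in(0,1)^m$, and $J$ is invertible. The only zeros of $\mathbf F$ are $\boldsymbol\sigma$ and, if $\boldsymbol\zeta=\mathbf 0$, the point $\mathbf 1$.*

PROOF. At a zero $\mathbf u$, the inequalities $u_i<1$ and $\mu_{ik}>0$ imply $u_k<1$. By irreducibility, either $\mathbf u\in(0,1)^m$ or $\mathbf u=\mathbf 1$. The latter requires $\boldsymbol\zeta\Pi M=\mathbf 0$, that is, $\boldsymbol\zeta=\mathbf 0$. Since $\boldsymbol\sigma\neq\mathbf 1$, we have $\boldsymbol\sigma\in(0,1)^m$.

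For any $\mathbf u\in(0,1)^m$, strict concavity of the logarithm shows that $d_k$ exceeds its value at $u_k=1$. Hence, by (2.3),
$$\tau_kd_k>-\log\sigma_k\ge\sum_i\tau_i\pi_i\mu_{ik}.$$
So $\operatorname{diag}(\boldsymbol\tau)J(\mathbf u)$ is strictly diagonally dominant by columns, and $J(\mathbf u)$ is invertible. By (3.2), $\boldsymbol\sigma$ is the only zero in $(0,1)^m$. $\square$

COROLLARY 3.3. *If $\boldsymbol\zeta\ne\mathbf 0$, then $\mathbf s\xrightarrow{p}\boldsymbol\sigma$. If $\boldsymbol\zeta=\mathbf 0$, then $\min\{|\mathbf s-\boldsymbol\sigma|,|\mathbf s-\mathbf 1|\}\xrightarrow{p}0$.*

PROOF. Lemma 3.1 and (3.1) give $\mathbf F(\mathbf s)\xrightarrow{p}\mathbf 0$. The function $|\mathbf F(\mathbf u)|$ is continuous and tends to infinity as $\min_ku_k\to0$, so it is bounded away from 0 outside any neighborhood of its zeros. $\square$

**4. Minor and major outbreaks.** Call $G=\{|\mathbf K|>\log N\}$ the event of a major outbreak.

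LEMMA 4.1. *We have $\liminf\mathbb P(G)>0$. Conditional upon $G$, $\mathbf s\xrightarrow{p}\boldsymbol\sigma$.*

PROOF. If $\boldsymbol\zeta\ne\mathbf 0$, then $G$ is certain for large $\nu$, and Corollary 3.3 applies.

Let $\boldsymbol\zeta=\mathbf 0$. By the Perron–Frobenius theorem, $M\Pi\mathbf v^T=R\mathbf v^T$ for some $R>0$ and $\mathbf v\in(0,\infty)^m$. Every coordinate of $\boldsymbol\tau\Pi M=-\log(\mathbf 1-\boldsymbol\tau)$ exceeds that of $\boldsymbol\tau$, and multiplying by $\Pi\mathbf v^T$ shows that $R>1$. Fix $\rho\in(1/R,1)$.

Take $n_k=\lfloor\delta v_kN_k\rfloor$, with $\delta>0$ small. Since $e^{-w}\le1-w+w^2/2$ for $w\ge0$,
$$q_i(\mathbf n)\le\mathbb E[e^{-\mathbf n\cdot\mathbf V_i}]\le1-\delta Rv_i+C\delta^2+o(1),$$
where $C$ does not depend on $\delta$. As $R>1/\rho$, we can fix $\delta>0$ and $b>1$ such that $b\,q_i(\mathbf n)\le1-\delta v_i/\rho$ for all $i$ and all large $\nu$. If $\mathbf s\ge\rho\mathbf 1$, the last product in (2.4) and $T_i\le K_i$ give
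$$L(\mathbf n)\ge\prod_i(1-\delta v_i/\rho)^{T_i}q_i(\mathbf n)^{-K_i}\ge b^{|\mathbf K|}.$$
By Lemma 2.1 and Markov's inequality,
$$\mathbb P(\mathbf s\ge\rho\mathbf 1,\ |\mathbf K|\ge j)\le b^{-j}.$$

We always have $|\mathbf K|\ge1$, and $G^c$ implies $\mathbf s\ge\rho\mathbf 1$ for large $\nu$. So $j=1$ gives $\mathbb P(G^c)\le1/b$. Taking $j=\log N$ gives $\mathbb P(G,\ \mathbf s\ge\rho\mathbf 1)\to0$, which on $G$ excludes the limit $\mathbf 1$ in Corollary 3.3. $\square$

**5. Central limit theorem.** The Lindeberg condition for the infectivities is
$$N^2\,\mathbb E\big[|\mathbf V_i|^2;\ |\mathbf V_i|>\varepsilon/\sqrt N\big]\to0\qquad\text{for all } i \text{ and all }\varepsilon>0. \tag{5.1}$$

Fix $\boldsymbol\theta\in(0,\infty)^m$, and let $\mathbf n$ be integer vectors with $\mathbf n/\sqrt N\to\boldsymbol\theta$. Put $W_i=\mathbf n\cdot\mathbf V_i$, so that $\mathbb E[W_i^2]=O(1/N)$. Let $\Delta_i=N\,\mathbb E[h(W_i)]$, where
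$$h(w)=1-w+\frac{w^2}2-e^{-w}=w^2\int_0^1(1-t)(1-e^{-tw})\,dt .$$
The ratio $h(w)/w^2$ increases strictly from 0 to $1/2$ on $(0,\infty)$. Hence $\Delta_i$ is nonnegative and bounded, and it tends to 0 if and only if $N\,\mathbb E[W_i^2;W_i>\varepsilon]\to0$ for every $\varepsilon>0$. Since $W_i$ lies between two fixed positive multiples of $\sqrt N|\mathbf V_i|$,
$$\boldsymbol\Delta\to\mathbf 0\quad\text{if and only if (5.1) holds.} \tag{5.2}$$

Finally, let
$$\Gamma(\mathbf u)=\operatorname{diag}\Big(\frac{1-u_k}{\pi_ku_k}\Big)+\sum_ix_i(\mathbf u)\Lambda_i,\qquad\Gamma=\Gamma(\boldsymbol\sigma).$$

LEMMA 5.1. (i) *For each $c>0$, on the event $\{\mathbf s\ge c\mathbf 1\}$,*
$$\log L(\mathbf n)=\frac{\mathbf n\cdot\mathbf Y}{\sqrt N}-\frac12\boldsymbol\theta\,\Gamma(\mathbf s)\boldsymbol\theta^T+\mathbf x(\mathbf s)\cdot\boldsymbol\Delta+o(1).$$

(ii) $\mathbb E[L(\mathbf n)^2]=O(1)$.

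PROOF. (i) On this event, the logarithm of the first product in (2.4) is
$$n_k\log s_k+\sum_{j=0}^{n_k-1}\log\frac{1-j/S_k}{1-j/N_k}=n_k\log s_k-\frac{\theta_k^2}{2}\,\frac{1-s_k}{\pi_ks_k}+o(1). \tag{5.3}$$
Comparing factors one at a time gives $0\le e^{-W_i}-\prod_k(1-V_{i,k})^{n_k}\le\sum_kn_kV_{i,k}^2$. Thus
$$q_i(\mathbf n)=1-\mathbb E[W_i]+\tfrac12\mathbb E[W_i^2]-\Delta_i/N+O(N^{-3/2}),$$
and so
$$-\log q_i(\mathbf n)=\sum_kn_k\mu^\nu_{ik}-\tfrac12\operatorname{var}(W_i)+\Delta_i/N+O(N^{-3/2}). \tag{5.4}$$
Multiply (5.4) by $K_i$, sum over $i$, and add (5.3) summed over $k$. The leading terms add up to $\mathbf n\cdot\mathbf Y/\sqrt N$ exactly. For the others, use $K_i/N=x_i(\mathbf s)+o(1)$ and $N\operatorname{var}(W_i)\to\boldsymbol\theta\Lambda_i\boldsymbol\theta^T$.

(ii) By (2.4) and (5.4), $L(\mathbf n)\le e^{O(\sqrt N)}\prod_ks_k^{n_k}$. As every $\theta_k$ is positive, there is $c>0$ such that, for large $\nu$, $L(\mathbf n)\le1$ whenever some $s_k<c$. If instead $\mathbf s\ge c\mathbf 1$, apply (i) to both $\mathbf n$ and $2\mathbf n$. The terms in $\mathbf Y$ cancel, leaving $2\log L(\mathbf n)-\log L(2\mathbf n)=O(1)$. In either case
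$$L(\mathbf n)^2\le1+CL(2\mathbf n)$$
for a constant $C$. The right side has mean $1+C$ by Lemma 2.1. $\square$

LEMMA 5.2. *Conditional upon $G$, $\mathbf Y\xrightarrow{D}\mathcal N(\mathbf 0,\Gamma)$ if and only if (5.1) holds.*

PROOF. On $G^c$, the last product in (2.4) and (5.4) express $L(\mathbf n)$ as a product of at most $2\log N$ factors, each $1+O(N^{-1/2})$. Hence $L(\mathbf n)=1+o(1)$ on $G^c$, and Lemmas 2.1 and 4.1 give
$$\mathbb E[L(\mathbf n)\mid G]\to1 .$$

Now condition upon $G$. By Lemma 4.1, $\mathbf s\xrightarrow{p}\boldsymbol\sigma$. Since $\liminf\mathbb P(G)>0$, Lemma 3.1 shows that $\mathbf Y$ is bounded in probability, and Lemma 5.1(ii) that $L(\mathbf n)$ is uniformly integrable. Along any subsequence on which $\mathbf Y\xrightarrow{D}\mathbf Y^*$ and $\boldsymbol\Delta\to\boldsymbol\Delta^*$, Lemma 5.1(i) therefore yields
$$\mathbb E[e^{\boldsymbol\theta\cdot\mathbf Y^*}]=\exp\big\{\tfrac12\boldsymbol\theta\Gamma\boldsymbol\theta^T-\mathbf x(\boldsymbol\sigma)\cdot\boldsymbol\Delta^*\big\}. \tag{5.5}$$

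Suppose that (5.1) holds. By (5.2) and (5.5), every subsequential limit $\mathbf Y^*$ has the moment generating function of $\mathcal N(\mathbf 0,\Gamma)$ on $(0,\infty)^m$. Two laws coincide if their moment generating functions are finite and equal on a nonempty open set, because exponential tilting reduces this to the usual case of a neighborhood of $\mathbf 0$. Hence $\mathbf Y\xrightarrow{D}\mathcal N(\mathbf 0,\Gamma)$.

Conversely, if $\mathbf Y$ has this limit, then (5.5) gives $\mathbf x(\boldsymbol\sigma)\cdot\boldsymbol\Delta^*=0$ for every limit point $\boldsymbol\Delta^*\ge\mathbf 0$. All coordinates of $\mathbf x(\boldsymbol\sigma)$ are positive, so $\boldsymbol\Delta\to\mathbf 0$, and (5.1) follows from (5.2). $\square$

THEOREM 5.3. *Assume the hypotheses of Section 2, including (2.2). Let*
$$U=I-\sqrt\Pi M\sqrt\Pi\,\Sigma,\qquad \Xi=(I-\Sigma)\Sigma+\Sigma\sqrt\Pi\Big\{\sum_i(\tau_i+\zeta_i)\pi_i\Lambda_i\Big\}\sqrt\Pi\,\Sigma .$$
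*Then $U$ is invertible and, conditional upon a major outbreak,*
$$(\bar{\mathbf T}-\boldsymbol\tau)\sqrt{N\Pi}\xrightarrow{D}\mathcal N\big(\mathbf 0,(U^T)^{-1}\Xi U^{-1}\big)$$
*if and only if (5.1) holds. If $\bar{\mathbf T}\xrightarrow{p}\boldsymbol\tau$, as is the case when $\boldsymbol\zeta\ne\mathbf 0$, the same is true without conditioning.*

PROOF. The definitions give
$$\sqrt\Pi\,U=J\Sigma\sqrt\Pi,\qquad \Xi=\sqrt\Pi\,\Sigma\,\Gamma\,\Sigma\sqrt\Pi . \tag{5.6}$$
So $U$ is invertible by Lemma 3.2. Under (2.2) the errors in (3.1) are $o(N^{-1/2})$, and (3.2) gives
$$\mathbf Y=\sqrt N(\mathbf s-\boldsymbol\sigma)J(\mathbf s)+o(1).$$
Conditional upon $G$, $J(\mathbf s)\xrightarrow{p}J$ and $\mathbf Y$ is bounded in probability. Hence $\sqrt N(\mathbf s-\boldsymbol\sigma)=\mathbf YJ^{-1}+o_p(1)$. Since $\bar{\mathbf T}-\boldsymbol\tau=\boldsymbol\sigma-\mathbf s+o(N^{-1/2})$, we obtain
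$$(\bar{\mathbf T}-\boldsymbol\tau)\sqrt{N\Pi}=-\mathbf Y\Sigma\sqrt\Pi\,U^{-1}+o_p(1).$$
The matrix multiplying $\mathbf Y$ is invertible, so the equivalence follows from Lemma 5.2 and (5.6). Finally, $\bar{\mathbf T}\xrightarrow{p}\boldsymbol\tau$ implies $\mathbb P(G)\to1$, and the conditioning may then be dropped. $\square$

**6. Random allocation of types.** Now let $\mathbf N$ and $\mathbf a$ be random, with $N$ and the laws of the $\mathbf V_i$ nonrandom. Given $(\mathbf N,\mathbf a)$, the epidemic runs as before. Retain the assumptions on the $\mathbf V_i$, $M$ and $\boldsymbol\tau$, and replace those on $\boldsymbol\pi^\nu$ and $\boldsymbol\zeta^\nu$ by
$$\boldsymbol\beta:=\sqrt N(\boldsymbol\pi^\nu-\boldsymbol\pi)\xrightarrow{D}\mathcal N(\mathbf 0,\tilde\Upsilon),\qquad\sqrt N(\boldsymbol\zeta^\nu-\boldsymbol\zeta)\xrightarrow{p}\mathbf 0 .$$
Independent allocation according to $\boldsymbol\pi$ corresponds to $\tilde\Upsilon=\Pi-\boldsymbol\pi^T\boldsymbol\pi$.

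THEOREM 6.1. *If (5.1) holds and $\bar{\mathbf T}\xrightarrow{p}\boldsymbol\tau$, then*
$$(\bar{\mathbf T}-\boldsymbol\tau)\sqrt{N\Pi}\xrightarrow{D}\mathcal N\big(\mathbf 0,(U^T)^{-1}(\Xi+\Upsilon)U^{-1}\big),$$
*where $\Upsilon=\Pi^{-1/2}(I-\Sigma)\tilde\Upsilon(I-\Sigma)\Pi^{-1/2}$.*

PROOF. We have $\mathbf s\xrightarrow{p}\boldsymbol\sigma$ and $\mathbb P(G)\to1$. Place the epidemics on one probability space. Every subsequence has a further subsequence along which, almost surely, (2.1) holds and $\mathbb P(G\mid\mathbf N,\mathbf a)\to1$. Lemma 5.2 does not use (2.2), so along it the law of $\mathbf Y$ given $(\mathbf N,\mathbf a)$ tends almost surely to $\mathcal N(\mathbf 0,\Gamma)$. Thus $\mathbf Y$ and $\boldsymbol\beta$ converge jointly, with independent limits.

Keeping the terms in $\boldsymbol\beta$ in the proof of Theorem 5.3 gives
$$\mathbf Y=\sqrt N(\mathbf s-\boldsymbol\sigma)J(\mathbf s)+\boldsymbol\beta(I-\Sigma)M+o_p(1),$$
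$$\sqrt N(\bar{\mathbf T}-\boldsymbol\tau)=-\sqrt N(\mathbf s-\boldsymbol\sigma)+\boldsymbol\beta(I-\Sigma)\Pi^{-1}+o_p(1).$$
Eliminate $\mathbf s-\boldsymbol\sigma$, using (5.6) and $M+\Pi^{-1}J=\Pi^{-1}\Sigma^{-1}$. The result is
$$(\bar{\mathbf T}-\boldsymbol\tau)\sqrt{N\Pi}\,U=-\mathbf Y\Sigma\sqrt\Pi+\boldsymbol\beta(I-\Sigma)\Pi^{-1/2}+o_p(1),$$
and the right side tends in distribution to $\mathcal N(\mathbf 0,\Xi+\Upsilon)$. $\square$

**7. Special cases.**

7.1. *The standard models.* Condition (5.1) holds whenever $N|\mathbf V_i|$ is stochastically dominated by a fixed square-integrable variable. In the model of [2], and in the static, mixed and dynamic Bernoulli graph models of [10], Section 7.3, we have $N|\mathbf V_i|\le C$ or $N|\mathbf V_i|\le C(1+Q_i)$. Here $Q_i$ is the infectious period, which is assumed there to have a finite second moment. So (5.1) places no further restriction on these models.

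7.2. *Failure of the Lindeberg condition.* Take $m=1$ and $a=N$. Let $V=1$ with probability $N^{-2}$, and $V=1/N$ otherwise. Then (2.1) and (2.2) hold with $\zeta=\mu=\Lambda=1$. Also $NV\xrightarrow{D}1$, so the additional assumption of [10], Section 4, is satisfied. With probability at least $1-2/N$, however, all $2N$ individuals draw $V=1/N$. The limit law is therefore the one with $\Lambda=0$, whose variance is strictly smaller than the value given by the formula with $\Lambda=1$.
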